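# Thompson's diagonal theorem with a prescribed principal submatrix, and its integral form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson characterized the diagonals of complex symmetric matrices with given singular values. We strengthen his theorem in three ways. We also prescribe the singular values of a principal submatrix of any size, and we allow sums of such matrices. The answer remains an explicit list of inequalities. For integer data, we prove that these inequalities and one parity condition decide exactly when the associated symplectic branching multiplicity is nonzero. In particular, branching from $\mathrm{Sp}_{2p+2q}$ to $\mathrm{Sp}_{2p}\times\mathrm{SL}_2^q$ is saturated for all $p,q$.

## 1. Results

Let $d\in\mathbb C^q$ have moduli $r_1\ge\dots\ge r_q$. Consider the inequalities

$$\sum_{i\le k}r_i\le A_k\qquad(1\le k\le q),\tag{T1}$$

$$\sum_{i<k}r_i-\sum_{i\ge k}r_i\le A_q-2\rho_k\qquad(1\le k\le q),\tag{T2}$$

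$$\sum_{i\le q-3}r_i-\sum_{i>q-3}r_i\le A_q-2\tau\qquad(\text{if }q\ge3).\tag{T3}$$

Thompson [T79] proved that $d$ is the diagonal of a complex symmetric matrix with singular values $s_1\ge\dots\ge s_q$ if and only if these hold with

$$A_k=s_1+\dots+s_k,\qquad \rho_k=s_k,\qquad \tau=s_{q-1}+s_q .$$

This is the main theorem of Luan and Tam [LT], who give a geometric proof.

### The new constants

Let $p\ge0$, $q\ge1$ and $n=p+q$. A complex symmetric $n\times n$ matrix $B$ has *type* $(s,t)$ if its singular values are $s_1\ge\dots\ge s_n$ and those of its leading $p\times p$ submatrix are $t_1\ge\dots\ge t_p$. Let $d(B)\in\mathbb C^q$ list the remaining diagonal entries.

Put $s_i=0$ for $i>n$, $t_i=0$ for $i>p$, and $t_i=\infty$ for $i\le0$. The familiar interlacing condition [T72] is

$$s_i\ge t_i\ge s_{i+2q}\qquad(1\le i\le p).\tag{T0}$$

For $x>0$ put

$$a(x)=\#\{i\ge1:s_i\ge x\},\qquad b(x)=\#\{i\ge1:t_i\ge x\},\qquad h=a-b.$$

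Then (T0) says that $0\le h\le2q$. Define

$$A_k=\int_0^\infty\min(k,\,h,\,2q-h)\,dx,\qquad \tau=\min(s_{n-1},t_{p-1})+\min(s_n,t_p).$$

Let $\rho_k$ be the largest Lebesgue measure among the sets

$$\{x:\ t_{j+1}<x\le s_{j+k},\ h(x)\le q\}\qquad(0\le j\le p),\tag{1}$$

$$\{x:\ s_{j+2q-k+1}<x\le t_j,\ h(x)\ge q\}\qquad(0\le j\le p-q+k).\tag{2}$$

For $p=0$ these are Thompson's constants.

Now take types $(s^l,t^l)$, $1\le l\le m$, with a common $q$ and arbitrary $p_l$. Let $A_k$ be the **sum** of the individual constants. Let $\rho_k$ and $\tau$ be the **maxima** of the individual constants.

**Theorem A.** *There are complex symmetric matrices $B_l$ of type $(s^l,t^l)$ with $d(B_1)+\dots+d(B_m)=d$ if and only if each type satisfies (T0), and (T1)–(T3) hold.*

Let $\mathsf V(\lambda)$ be the irreducible symplectic representation of highest weight $\lambda$. For partitions $s,t$, the space $\mathsf V(s/t)=\operatorname{Hom}_{\mathrm{Sp}_{2p}}(\mathsf V(t),\mathsf V(s))$ is a representation of $\mathrm{Sp}_{2q}\supset\mathrm{SL}_2^q$.

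**Theorem B.** *Suppose all $s^l_i,t^l_i,r_i$ are integers. The $\mathrm{SL}_2^q$-module $\mathsf V(r_1)\boxtimes\dots\boxtimes\mathsf V(r_q)$ occurs in $\bigotimes_l\mathsf V(s^l/t^l)$ if and only if (T0)–(T3) hold and the sum of all these integers is even.*

For example, Thompson's theorem allows a symmetric unitary $5\times5$ matrix with zero diagonal. Theorem A shows that its leading $2\times2$ block cannot also vanish, although interlacing permits this. Indeed, $A_3=\rho_1=1$, so (T2) fails.

For $\lambda=(\lambda_1,\dots,\lambda_n)$ with parts at most $k$, let $\mathsf W(\lambda)$ be the irreducible $\mathrm{Sp}_{2k}$-module of highest weight $\sum_j\varpi_{k-\lambda_j}$. Here the $\varpi_i$ are the fundamental weights and $\varpi_0=0$. The duality (7) below gives the following consequence.

**Corollary.** *For integer data bounded by $k$, $\mathsf W(s)$ occurs in $\mathsf W(t)\otimes\mathsf W(r_1)\otimes\dots\otimes\mathsf W(r_q)$ if and only if (T0)–(T3) hold and the total sum is even.*

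This determines the constituents of any irreducible $\mathrm{Sp}_{2k}$-module tensored with any number of fundamental modules.

### Earlier work, and what is new

- For $m=1$ and $p\le1$, Theorem A is equivalent to Thompson's theorem.
- For $q=1$, both theorems follow from the branching rule of Lepowsky [Le] and Wallach–Yacobi [WY].
- Diagonals of sums from given orbits were studied by Li and Poon [LP].
- General theory [BS, R] describes these cones by inequalities indexed by nonzero Schubert coefficients. It gives a nonzero multiplicity only after some dilation of the weights.
- Tableau formulas for multiplicities of this kind appear in [L, CEFW].
- Saturation is known for tensor products in type $A$ [KT], for Newell–Littlewood numbers [M], for even spin groups [O], and for some other branching problems [PR, F].

To my knowledge, Theorem A is new for $p,q\ge2$ and for general sums, and Theorem B is new even in Thompson's setting $m=1$, $p=0$. The case of two blocks of size greater than one inside the same matrix is not treated here.

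The necessity arguments adapt those of [LT], and Lemma 4 plays the role of their Schubert-degree count. Optimizing to obtain a sparse graph follows [KT]. Joining two odd components is also a step in [M] and [O]; here it is done by a different argument, Lemma 7.

## 2. Setting

Write $\theta=(s^l,t^l;r)$ for the data, where $r$ need not be ordered. Let $\Gamma$ be the set of integral $\theta$ for which the multiplicity in Theorem B is nonzero.

Take complex symplectic spaces $U^l$ of dimension $2p_l$ and $N_1,\dots,N_q$ of dimension two. Call them *blocks*. Put

$$N=\bigoplus_iN_i,\qquad V^l=U^l\oplus N,\qquad H=\prod_l\mathrm{Sp}(U^l)\times\prod_i\mathrm{Sp}(N_i).$$

The symplectic form is $\omega$, and the superscript $\perp$ always refers to $\omega$.

Give each block its standard Hermitian form and quaternionic structure $J$. A Hermitian operator anticommuting with $J$ has eigenvalues $\pm\xi_i$ with $\xi_i\ge0$. We call the $\xi_i$ its *parameters*. They determine its orbit under the compact symplectic group.

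A *solution* of $\theta$ is a tuple of such operators $X_l$ on $V^l$ for which:

- $X_l$ has parameters $s^l$;
- its compression to $U^l$ has parameters $t^l$;
- the sum over $l$ of the compressions to $N_i$ has parameter $r_i$.

Let $\mathcal C$ be the set of $\theta$ that have a solution. We use three standard facts.

**Real convexity.** *The matrices in Theorem A exist if and only if $\theta\in\mathcal C$.*

The theorem of O'Shea and Sjamaar [OS, Theorem 3.1] concerns a compact connected Hamiltonian manifold with an antisymplectic involution. The involution must have a fixed point and be compatible with an involution $\vartheta$ of the compact connected group and with the moment map. If a Cartan subalgebra lies in the $(-1)$-eigenspace of $\vartheta$, then the fixed locus and the whole manifold have the same moment image in its Weyl chamber.

Apply this to the product of the orbits of the $X_l$, as in [LT, §2]. In coordinates, $X=\left(\begin{smallmatrix}C&B\\ \bar B&-\bar C\end{smallmatrix}\right)$ with $C$ Hermitian and $B$ symmetric. The involution is $C\mapsto-C$, and $\vartheta$ is conjugation by $\operatorname{diag}(iI,-iI)$. Taking $C=0$ and $B$ real diagonal gives the Cartan subalgebra. On the fixed locus, parameters are singular values. Finally, diagonal unitary congruence adjusts the phases of $d$.

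**Moment cones** [BS, MFK]. *$\mathcal C$ is a rational polyhedral cone. An integral $\theta$ lies in $\mathcal C$ if and only if some positive multiple of $\theta$ lies in $\Gamma$.*

**Kleiman's theorem** [K]. *In a homogeneous variety, a subvariety $\mathcal W$ meets a general translate of a subvariety $\Omega$ in dimension at most $\dim\mathcal W-\operatorname{codim}\Omega$. The intersection is empty if this number is negative.*

Once the relative order of the $s^l_i,t^l_j$ is fixed, (T0)–(T3) amount to finitely many linear inequalities with integer coefficients. By density and scaling, it therefore suffices to prove Theorem A for integral $\theta$. We assume integrality in Sections 3 and 4, and write $x_+=\max(x,0)$.

**Lemma 1.** *Let $R$ be a $g$-dimensional subspace of a $2q$-dimensional symplectic space, and let $1\le e\le w\le q$. Among isotropic $w$-planes, the locus $\Omega_e(R)=\{W:\dim(W\cap R)\ge e\}$ has codimension at least*

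$$e(2q-w-g)+\tbinom{e+1}2 .$$

*The bound is strict if $e\ge2$ and $R$ is not isotropic. Moreover, a general isotropic $w$-plane meets $R$ in dimension $(w+g-2q)_+$.*

*Proof.* The isotropic $w$-planes form a variety of dimension $w(2q-w)-\binom w2$. Those containing a given isotropic $e$-plane therefore have codimension $e(2q-w)-\binom e2$. The isotropic $e$-planes in $R$ form a family of dimension at most $e(g-e)$, and of smaller dimension in the case stated. Subtracting gives the bound.

For the last assertion, use $e=1$, after shrinking $R$ to dimension $2q-w$ if necessary. ∎

## 3. Reduction to subspaces of $N$

Choose complete isotropic flags $F^l$ in $V^l$ and $E^l$ in $U^l$, and lines $\ell_i\subset N_i$.

A *column* is a pair $c=(l,x)$, where $x$ is an integer with $1\le x\le\max(s^l_1,t^l_1)$. It carries the numbers $a,b,h$ of the $l$th type at $x$. We often omit $l$. Writing $[S]$ for a Plücker vector of $S$, put

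$$y_l=\bigotimes_x[F_{a(x)}]\otimes[E_{b(x)}],\qquad y=\bigotimes_ly_l\otimes\bigotimes_i[\ell_i]^{\otimes r_i}.$$

As the flags vary, $y$ runs through the orbit of highest weight vectors in the representation with highest weights $\theta$. By Borel–Weil and self-duality, $\theta\in\mathcal C$ if and only if $y$ is $H$-semistable for some choice of flags. Semistability is open, so it then holds for general flags.

Let $\pi:V^l\to N$ be the projection. For $0\le a\le n$ and $0\le b\le p$, define

$$S(a,b)=\pi(F_a\cap E_b^\perp),$$

with $\perp$ taken in $V^l$. This subspace increases with $a$ and decreases with $b$. For general flags, Lemma 1 shows that it has dimension $\min(2q,(a-b)_+)$. Then $L=S(n,p)$ is Lagrangian, because $F_n$ and $E_p$ are isotropic. For a column $c$, write $S_c=S(a,b)$.

For an isotropic subspace $W$, put

$$\epsilon(S,W)=\dim S-\dim(S\cap W)-\dim(S\cap W^\perp).$$

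Consider a one-parameter subgroup with weights $1,0,-1$ on $W$, on $W^\perp/W$ and on the remaining quotient. Its least weight in $[S]$ is $-\epsilon(S,W)$.

Call $W\subset N$ *split* if $W=\bigoplus W_i$ with $W_i\subset N_i$ and $\dim W_i\le1$. Let $P$, $M$ and $Z$ be the sets of $i$ for which $W_i$ is $\ell_i$, another line, and zero, respectively.

**Lemma 2.** *Condition (T0) is necessary for $\theta\in\mathcal C$. If it holds and the flags are general, then $y$ is $H$-semistable if and only if every split $W$ satisfies*

$$\sum_{i\in P}r_i-\sum_{i\in M}r_i\le\sum_c\epsilon(S_c,W).\tag{3}$$

*Proof.* Contraction followed by projection gives an equivariant linear map

$$\Lambda^aV^l\otimes\Lambda^bU^l\to\Lambda^{a-b}N .$$

It sends $[F_a]\otimes[E_b]$ to a Plücker vector of $S(a,b)$, unless

$$F_a\cap E_b^\perp\cap U^l\ne0\qquad\text{or}\qquad E_b\cap F_a^\perp\ne0 .$$

In these two cases the image is zero. One of them always occurs if $a-b\notin[0,2q]$. Let $\bar y_l$ and $\bar y$ be the resulting images of $y_l$ and $y$.

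We claim that $\bar y_l=0$ forces $y_l$ to be unstable for $\mathrm{Sp}(U^l)$. Suppose $W$ is a line in $F_{a(x_0)}\cap E_{b(x_0)}^\perp\cap U^l$. The least weight of $[F_{a(x)}]$ is $1$ for $x\le x_0$ and is nonnegative otherwise. The least weight of $[E_{b(x)}]$ is nonnegative for $x\ge x_0$ and is at least $-1$ otherwise. The total is positive, so $y_l$ is unstable. In the second case, exchange the roles of $E$ and $F$. This proves the claim and the necessity of (T0).

The vectors $y_l$, together with $0$, form a closed cone. The unit vectors of this cone that have minimal norm in their $\mathrm{Sp}(U^l)$-orbit form a compact set. By the claim, $\bar y_l\neq0$ on this set. Also $\bar y_l$ is constant on orbit closures. Hence, for a constant $C$ and all $y_l$,

$$\inf_{u\in \mathrm{Sp}(U^l)}\|uy_l\|\le C\|\bar y_l\|.$$

It follows that $y$ is $H$-unstable whenever $\bar y$ is $\mathrm{SL}_2^q$-unstable. The converse follows from equivariance.

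Finally, apply the Hilbert–Mumford criterion to $\bar y$. A one-parameter subgroup of $\mathrm{SL}_2^q$ has least weight $-\sum_{v\ge1}\epsilon(S,W^v)$ in $[S]$, where $W^v$ is the split subspace of weights at least $v$. So the criterion is exactly (3). ∎

**Lemma 3.** *Let $S=S(a,b)$ with $h=a-b\in[0,2q]$. Let $T$ be $S(a',b')$ or $S(a',b')^\perp$, for the same $l$. For general flags:*

1. *If $b<b'$, then $\dim S/(S\cap T)\ge\min(b'-b,\ h,\ 2q-\dim T)$.*
2. *If $a<a'$, then $\dim T/(S\cap T)\ge\min(a'-a,\ 2q-h,\ \dim T)$.*

*Proof.* Both conditions are open on the set of flags where the defining intersections have their general dimensions. So it suffices to achieve each of them by varying the flags.

(1) Let $\varphi:V^l\to N$ be linear and vanish on $E_{b'}^\perp$, and let $\varphi^*$ be its symplectic adjoint. The symplectic map $u=\exp(\varphi-\varphi^*)$ fixes $E_p$ pointwise and satisfies $uv\equiv v+\varphi(v)\pmod{E_{b'}}$.

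Replacing $F$ by $uF$ leaves $T$ unchanged. It replaces $S$ by $(\pi+\varphi)(Y)$, where $Y=F_a\cap E_b^\perp$. Since $Y\cap E_{b'}^\perp$ has codimension $\min(h,b'-b)$ in $Y$, a general $\varphi$ gives the stated rank modulo $T$.

(2) Fix $E$ and $F_{a'}$, and vary $F_a\subset F_{a'}$. Then $T$ is fixed, while $S$ is a general subspace of codimension $\min(a'-a,2q-h)$ in $S(a',b)$. ∎

Let $R_c=S_c$ if $h\le q$, and $R_c=S_c^\perp$ otherwise. Its dimension is $g_c=\min(h,2q-h)$, so $A_k=\sum_c\min(k,g_c)$. A dimension count gives $\epsilon(S^\perp,W)=\epsilon(S,W)$. In particular, for Lagrangian $W$,

$$\sum_c\epsilon(S_c,W)=A_q-2\sum_ce_c,\qquad e_c:=\dim(R_c\cap W)=\dim(S_c\cap W)-(h-q)_+ .\tag{4}$$

For a column, also put $\alpha=n-a$ and $\beta=p-b$. Then $h-q=\beta-\alpha$. The constant $\tau$ of one type is the sum of $(2-\max(\alpha,\beta))_+$ over its columns.

## 4. Proof of Theorem A

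### Necessity

Take general flags satisfying (3), and order $r$ decreasingly.

**(T1).** Take $W=\ell_1\oplus\dots\oplus\ell_k$. Then $\epsilon(R_c,W)\le\min(k,g_c)$.

**(T2).** Choose $l$ and one of the sets (1) or (2). Let $R_0$ be $S(j+k,j)$ or $S(j+2q-k,j)^\perp$, respectively. It has dimension $k$ and lies in $R_c$ or $S_c^\perp$, respectively, for each column in the chosen set.

By dimension, $R_0$ contains a nonzero vector $v$ of

$$\ell_1\oplus\dots\oplus\ell_{k-1}\oplus N_k\oplus\dots\oplus N_q .$$

Choose a split Lagrangian $W$ containing $v$ and $\ell_1,\dots,\ell_{k-1}$. Then $e_c\ge1$ on the chosen set. Now (3) and (4) give (T2).

**(T3).** We use the argument of [LT]. Choose $l$, and a three-dimensional subspace

$$Y\subset L\cap(\ell_1\oplus\dots\oplus\ell_{q-3}\oplus N_{q-2}\oplus N_{q-1}\oplus N_q).$$

The symplectic forms of the last three blocks sum to zero on $Y$. So they vanish on a common nonzero element of $\Lambda^2Y$, and this element is decomposable. The corresponding plane projects into a line in each block.

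Hence some split Lagrangian $W$ containing $\ell_1,\dots,\ell_{q-3}$ has $\dim(W\cap L)\ge2$. Each $S_c$ of this type contains $S(a,p)$, which has codimension at most $\alpha$ in $L$. Therefore

$$e_c\ge2-\alpha-(\beta-\alpha)_+=2-\max(\alpha,\beta),$$

and (T3) follows.

### Sufficiency

Assume (T0)–(T3). Choose general flags, and then translate each $F^l$ by an independent general element of $\mathrm{Sp}(N)$. This translates all the $S(a,b)$ of that type together.

For fixed $P,M,Z$, the split subspaces form a family of dimension $|M|$ in an isotropic Grassmannian. We apply Kleiman's theorem to these families and to the finitely many loci used below. We must verify (3). Put $j=|P|$, $\mu=|M|$ and $z=|Z|$.

**Lemma 4.** *For every split $W$ and every column $c$, we have $\epsilon(R_c,W)\ge\min(j,g_c)$, unless $W$ is Lagrangian and one of the following holds:*

- *(I) $e_c=1$ and $g_c=j+1$;*
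- *(II) $e_c=2$, $\mu=3$ and $R_c$ is Lagrangian.*

*Proof.* Write $R=R_c$, $g=g_c$ and $e=\dim(R\cap W)$. By general position, the pairing of $R$ with $\bigoplus_{i\in P}\ell_i$ has rank $\min(j,g)$. This settles the case $e=0$.

Let $e\ge1$. Extend $W$ to the Lagrangian $W'=W\oplus\bigoplus_{i\in Z}\ell_i$. Put $e'=\dim(R\cap W')\ge e$ and $\gamma=q-g$. Kleiman's theorem and Lemma 1 give

$$e(\gamma+z)+\tbinom{e+1}2\le\mu,\qquad e'\gamma+\tbinom{e'+1}2\le\mu.\tag{5}$$

Since $W'$ has codimension $z$ in $W^\perp$,

$$\epsilon(R,W)\ge g-e-e'-z=j+\mu-\gamma-e-e'.$$

If $\epsilon(R,W)<j$, we obtain

$$\mu\le\gamma+e+e'-1\le\gamma+2e'-1\le e'\gamma+\tbinom{e'+1}2\le\mu .$$

All these inequalities are equalities. Thus $e=e'\in\{1,2\}$ and $(e-1)\gamma=0$, and (5) gives $z=0$.

If $e=1$, then $\mu=\gamma+1$, which is (I). If $e=2$, then $\gamma=0$ and $\mu=3$, and the strict case of Lemma 1 forces $R$ to be isotropic. This is (II). ∎

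If no column is exceptional for $W$, then (3) follows from (T1).

Otherwise, fix an exceptional column, with data $a_0,b_0,S_0,R_0,e_0$. The locus $\Omega_{e_0}(R_0)$ in the Lagrangian Grassmannian has codimension at least $\mu$. It is irreducible, being the image of a bundle of Lagrangian Grassmannians over the Grassmannian of $e_0$-planes in $R_0$. Kleiman's theorem has two consequences.

First, $W$ belongs to a finite set determined by the $\ell_i$ and the flags of this one type. The other types were translated independently, so $e_c=0$ for all their columns.

Second, $W$ avoids the proper closed subset of $\Omega_{e_0}(R_0)$ on which some $e_c$ of this type exceeds its general value.

To compute the general value, take a general $e_0$-plane $K\subset R_0$ and a general Lagrangian in $K^\perp/K$. The image of $S_c\cap K^\perp$ in $K^\perp/K$ has dimension

$$h-e_0+\dim(S_c^\perp\cap K)-\dim(S_c\cap K).$$

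Lemma 1 and (4) therefore give

$$e_c=\max\bigl\{\dim(S_c\cap K)-(h-q)_+,\ \ \dim(S_c^\perp\cap K)-(q-h)_+\bigr\}.\tag{6}$$

**Case (I).** Put $k=j+1$. By (6), $e_c\le1$, and equality requires

$$(R_0\subset S_c,\ h\le q)\qquad\text{or}\qquad(R_0\subset S_c^\perp,\ h\ge q).$$

Suppose first that $R_0=S_0$. We show that either alternative implies $a\ge a_0$, $b\le b_0$ and $h\le q$.

- For the first alternative, this is Lemma 3.
- For the second, Lemma 3(1), applied in both orders, gives $b=b_0$. If $h>q$, then $b<p$, and $S(a,b+1)\subset S_c$ is nonzero and orthogonal to $S_0$. This contradicts Lemma 3(1). So $h=q$, and hence $a\ge a_0$.

Thus all columns with $e_c=1$ lie in the set (1) with index $b_0$.

Suppose next that $R_0=S_0^\perp$. We show that either alternative implies $a\le a_0$, $b\ge b_0$ and $h\ge q$.

- The second alternative says $S_c\subset S_0$, so Lemma 3 applies.
- For the first, Lemma 3(2), applied in both orders, gives $a=a_0$. If $h<q$, then $a<n$, and $0\ne S(a+1,b)^\perp\subset S_0$. This contradicts Lemma 3(2). So $h=q$, and hence $b\ge b_0$.

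Thus all columns with $e_c=1$ lie in the set (2) with index $b_0$.

In both situations $\sum_ce_c\le\rho_k$. So (3) follows from (T2) and (4).

**Case (II).** Here $q\ge3$ and $S_0$ is Lagrangian. If $b_0<p$, then $S(a_0,b_0+1)$ is nonzero and orthogonal to $S_0$, contradicting Lemma 3(1). So $S_0=L$. Lemma 3 gives

$$\operatorname{codim}_L(L\cap S_c)\ge\min(\alpha,2q-h,q),\qquad \operatorname{codim}_L(L\cap S_c^\perp)\ge\min(\beta,h,q).$$

If $2q-h\le1$, then $h-q\ge2$, and the first term in (6) is nonpositive. Otherwise that term is at most

$$(2-\alpha)_+-(\beta-\alpha)_+\le(2-\max(\alpha,\beta))_+ .$$

The second term is bounded in the same way, exchanging $\alpha$ with $\beta$ and $h$ with $2q-h$. Thus $\sum_ce_c\le\tau$, and (3) follows from (T3). This proves Theorem A. ∎

## 5. Proof of Theorem B

Call an integral $\theta$ *even* or *odd* according to the sum of all its entries. The action of $-1\in H$ shows that members of $\Gamma$ are even. By Theorem A, it remains to prove that **every even $\theta\in\mathcal C$ lies in $\Gamma$**.

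We now also allow $q=0$. In that case $\theta\in\mathcal C$ means $s^l=t^l$ for all $l$, and the assertion is trivial.

The *size* of $\theta$ is $q+\sum p_l$. For data with the same $m$, define $\theta'\oplus\theta''$ by merging corresponding lists. Sizes add, and $\mathcal C$ is closed under $\oplus$. Call $\theta$ *decomposable* if, after reordering $r$, it is a direct sum of two members of $\mathcal C$ of positive size.

### The case $q=1$

Take general flags. The columns with $h=1$ give $A_1$ lines in $N=\mathbb C^2$. By Lemma 3 and independent translation, two of them coincide only if they have the same $l,a,b$. Add $r_1$ copies of $\ell_1$.

The total number of lines is even. By (T1) and (T2), no line accounts for more than half of them. They can therefore be arranged in pairs of distinct lines. The product of $\omega$ over these pairs is an invariant linear form that is nonzero on $\bar y$. It pulls back to an $H$-invariant linear form that is nonzero on $y$. Hence $\theta\in\Gamma$.

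We continue by induction on $m$ and, for fixed $m$, on the size.

### Pieces of a solution

Extend each $X_l$ by zero to $\bigoplus_lU^l\oplus N$. Call a subspace *invariant* if it is preserved by all $X_l$ and all block projections.

If $Y$ is invariant, so are $JY$ and the Hermitian complement of $Y$. If $Y$ is isotropic, then $Y$ and $JY$ are Hermitian orthogonal. Hence a solution splits into *pieces*, each itself a solution, of two kinds:

- *bound* pieces $Y\oplus JY$, with $Y$ a minimal nonzero isotropic invariant subspace;
- at most one *free* piece, which has no nonzero isotropic invariant subspace.

On a bound piece, each parameter appears with a sign as an eigenvalue on $Y$. Comparing the traces of the $X_l$ on $Y$ with those of their compressions gives a *trace equation*

$$\sum\pm\xi=0,$$

in which every parameter of the piece occurs exactly once. In particular, an integral bound piece is even.

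**Lemma 5.** *Every sufficiently small change of the parameters of a free piece has a solution. The same holds for a bound piece if the change preserves its trace equation. A parameter that becomes negative is read as its absolute value.*

*Proof.* Conjugate the $X_l$ independently by the compact symplectic groups. Map the result to its block compressions, summed over $l$ on each $N_i$. The cokernel of the differential consists of the block-diagonal Hermitian operators $\zeta$ that anticommute with $J$ and commute with all $X_l$.

A positive eigenspace of $\zeta$ is isotropic and invariant. So $\zeta=0$ on a free piece, and the implicit function theorem applies.

For a bound piece, work on $Y$ and use the unitary groups of the spaces $Y\cap V^l$. By minimality of $Y$, the cokernel consists of scalars. So the trace is the only local constraint. Extend the resulting operators to $JY$ by anticommutation with $J$. ∎

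### Indecomposable data

**Lemma 6.** *Under the induction hypothesis, every even indecomposable $\theta\in\mathcal C$ with $q\ge2$ lies in $\Gamma$.*

*Proof.* Cut the problem into *parts* by introducing new parameters $\kappa$.

- If $m=1$, use the two parts $(s,\kappa;r_q)$ and $(\kappa,t;r_1,\dots,r_{q-1})$. Here $\kappa$ lists the parameters of the compression to $N_q^\perp$.
- If $m\ge2$, use the parts $(s^l,t^l;\kappa^l)$, one for each $l$. For each $i$, add the part asking for operators on $N_i$ with parameters $\kappa_i^1,\dots,\kappa_i^m$ whose sum has parameter $r_i$.

Theorem B is known for each part, by induction or by the case $q=1$. Each old parameter occurs in one part, and each new parameter occurs in two. Solutions of the parts can be glued by conjugation. If all parts lie in $\Gamma$, then so does $\theta$, by successive restriction.

The real $\kappa$ for which all parts have solutions form a nonempty compact set. Choose one maximizing $\sum\kappa_e^2$, and split solutions of the parts into pieces.

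Form a multigraph with the pieces as vertices. Each new parameter is an edge joining the two pieces that contain it. The pieces in a connected component glue to a solution of a direct summand of $\theta$. Since $\theta$ is indecomposable, the graph is connected.

Each bound vertex $v$ imposes an equation

$$\sum_{e\ni v}\pm\kappa_e=c_v,$$

where $c_v$ is a signed sum of the old parameters in $v$. This linear system has a unique solution. Otherwise Lemma 5 would let us move $\kappa$ in two opposite directions, contradicting strict convexity of $\sum\kappa_e^2$. So there are at most as many edges as bound vertices. Connectedness leaves two possibilities.

*The graph is a tree with at most one free vertex.* Root it at the free vertex, if there is one. Solving from the leaves shows that $\kappa$ is integral.

*All vertices are bound, and the graph is a spanning tree plus one edge $e$.* Add the equations with signs chosen to cancel the tree edges. The coefficient of $\kappa_e$ is $0$ or $\pm2$. It is nonzero because the square system is nonsingular. Thus $2\kappa_e=\sum_v\pm c_v$, which is even because $\theta$ is even. So $\kappa_e$ is an integer, and solving from the leaves shows that $\kappa$ is integral.

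In either case all bound pieces are even. The total over all pieces is even, since each new parameter is counted twice. Hence the free piece, if present, is even too. Every part is therefore even and lies in $\Gamma$. ∎

### Joining two summands

Write $\theta+\mathbf e_i$ for the data obtained by increasing $r_i$ by one.

**Lemma 7.**

1. *If $\theta',\theta''\in\Gamma$, then $\theta'\oplus\theta''\in\Gamma$.*
2. *If $\theta'+\mathbf e_i\in\Gamma$ and $\theta''+\mathbf e_j\in\Gamma$ for some $i,j$, then $\theta'\oplus\theta''\in\Gamma$.*

*Proof.* Skew Howe duality [H, §3.8] decomposes the spin module of $\mathbb C^{2n}\otimes\mathbb C^{2k}$ under $\mathrm{Sp}_{2n}\times\mathrm{Sp}_{2k}$ as

$$\Lambda(\mathbb C^{2n}\otimes\mathbb C^k)=\bigoplus_{k\ge\lambda_1\ge\dots\ge\lambda_n\ge0}\mathsf V(\lambda)\boxtimes\mathsf W(\lambda).$$

Let $k$ be at least as large as every parameter. Take symplectic spaces $Q_l$ of dimension $2k$, and put $Q=\bigoplus_lQ_l$. Apply the duality to both sides of

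$$\bigoplus_lV^l\otimes Q_l=\bigoplus_lU^l\otimes Q_l\ \oplus\ \bigoplus_iN_i\otimes Q .$$

Comparing the two decompositions shows that the multiplicity of $\theta$ in Theorem B equals

$$\dim\Bigl(\bigotimes_l\bigl(\mathsf W_{Q_l}(s^l)\otimes\mathsf W_{Q_l}(t^l)\bigr)\otimes\bigotimes_i\mathsf W_Q(r_i)\Bigr)^{\prod_l\mathrm{Sp}(Q_l)}.\tag{7}$$

From now on, take $k$ larger than all parameters involved. Let $\mathcal B$ be the product of two full flag varieties of each $\mathrm{Sp}(Q_l)$. By Borel–Weil, (7) counts the invariant sections of a line bundle $\mathcal L_\theta$. The variables of a section are a point of $\mathcal B$ and isotropic subspaces $G_i\subset Q$ of dimension $mk-r_i$. A section is linear in each $[G_i]$.

By the definition of $\mathsf W$, we have $\mathcal L_{\theta'\oplus\theta''}=\mathcal L_{\theta'}\otimes\mathcal L_{\theta''}$. The two factors share $\mathcal B$ but involve disjoint sets of variables $G_i$. Multiplying sections proves (1).

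For (2), take a nonzero invariant section for $\theta'+\mathbf e_i$. By complete reducibility, we may regard its dependence on the $i$th subspace, equivariantly, as a linear form on $\Lambda^{mk-r_i-1}Q$. Contract this form with $[G_i]\in\Lambda^{mk-r_i}Q$.

The result is an equivariant section $f'$ of $\mathcal L_{\theta'}\otimes Q$ whose values lie in $G_i$. It is nonzero, because every isotropic subspace of dimension $mk-r_i-1$ is a hyperplane in some $G_i$. Construct $f''$ in the same way.

Fix a general point of $\mathcal B$. Let $Q'$ be the span of the values of $f'$ as its remaining variables vary, and define $Q''$ likewise. Then $Q'$ has nonzero intersection with a general isotropic subspace of dimension $mk-r_i$. Lemma 1 gives $\dim Q'>mk$, and similarly $\dim Q''>mk$.

Since $\dim Q=2mk$, the spaces $Q'$ and $Q''$ are not $\omega$-orthogonal. The remaining variables of $f'$ and $f''$ are independent. Hence $\omega(f',f'')$ is a nonzero invariant section of $\mathcal L_{\theta'\oplus\theta''}$. ∎

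### End of the proof

Let $\theta\in\mathcal C$ be even. By Lemma 6 we may assume that it is decomposable. Write it as a direct sum of indecomposable members of $\mathcal C$.

If these can be grouped into two even summands of positive size, apply induction and Lemma 7(1).

Otherwise $\theta=\theta'\oplus\theta''$ with both summands odd and indecomposable. A solution of $\theta'$ is then a single piece. This piece is free, because bound pieces are even. Also $q'\ge1$, because members of $\mathcal C$ with $q'=0$ are even. By Lemma 5, $\theta'+\varepsilon\mathbf e_1\in\mathcal C$ for small $\varepsilon>0$.

Write (T1)–(T3) for all orderings of $r$. Their coefficients in $r$ are $0$ or $\pm1$, and their right sides are integers. Every inequality containing $+r_1$ is strict at $\theta'$, so it still holds at $\theta'+\mathbf e_1$. By Theorem A, $\theta'+\mathbf e_1\in\mathcal C$.

These data are even and have smaller size than $\theta$, so they lie in $\Gamma$. The same holds for $\theta''+\mathbf e_1$. Lemma 7(2) now gives $\theta\in\Gamma$. ∎
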